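\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OM}[1]{{}_{#1}\mathit{OMOD}}
\newcommand{\HM}[1]{{}_{#1}\mathit{HMOD}}
\newcommand{\CB}[1]{{}_{#1}\mathit{CB}}

\begin{document}

\title[The Morita theorem for operator algebras]
{A direct proof of Blecher's Morita theorem for operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blecher's theorem that the completely
contractive equivalences between categories of operator modules are
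exactly the Haagerup tensor products with strong Morita equivalence
bimodules. The canonical map from the tensor product to the functor is
inverted explicitly, without passing to C$^*$-algebras. One limit
formula then shows that the equivalence respects modules over the
maximal C$^*$-algebras.
\end{abstract}

\maketitle

\section{Background, notation and the theorem}

Morita \cite{Morita} showed in 1958 that every equivalence between the
module categories of two rings is given by tensoring with an invertible
bimodule. In analysis the bimodules came first. Rieffel used them to
define strong Morita equivalence of C$^*$-algebras (see \cite{Ri2}),
and Blecher, Muhly and Paulsen \cite{BMP} extended the definition to
nonselfadjoint operator algebras. The categorical half of the theory is
due to Blecher, who treated C$^*$-algebras in \cite{BlFTM} and general
operator algebras in \cite{Bl}.

The proof in \cite{Bl} first establishes that the maximal
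C$^*$-algebras generated by the two algebras are strongly Morita
equivalent. This takes a tensor norm characterization of column Hilbert
space, Rieffel's theory of normal $*$-functors \cite{Ri1}, a
semicontinuity argument in the enveloping von Neumann algebra, and a
linking algebra argument based on \cite{BMP}. The functor is then
identified by combining the C$^*$-algebra theorem of \cite{BlFTM} with
the C$^*$-dilations of \cite{Bdil}. We know of no other proof.
Kashyap's version for dual operator algebras \cite{Kas} also proceeds
through dilations.

The proof below uses none of these results, and it includes the
C$^*$-algebra case. We identify the functor $F$ first. There is a
canonical complete contraction
$\tau_V : F(\A) \otimes_{h\A} V \to F(V)$, already found in \cite{Bl}.
Its domain is an operator module, and so is itself a value of $F$, up
to isomorphism. The maps $y \mapsto y \otimes v$ can therefore be pulled
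back through $F$, and doing so produces a completely contractive
inverse of $\tau_V$. The strong Morita equivalence is an immediate
consequence. Hilbert spaces and C$^*$-algebras enter only in \S 4, to
prove the assertions which mention them.

We now fix notation, mostly following \cite{Bl}. Throughout, $\A$ and
$\B$ are operator algebras with contractive approximate identities
(c.a.i.'s). A bilinear map is \emph{completely contractive} if the
associated product of matrices satisfies $\|st\| \le \|s\| \|t\|$. A
left \emph{operator $\A$-module} is a complete operator space with a
completely contractive, nondegenerate left action of $\A$. Right
modules and bimodules are defined likewise. The left operator modules
form a category $\OM{\A}$. Its morphism spaces $\CB{\A}(V,V')$ consist
of the completely bounded module maps, with matrix norms
\[
\|[T_{ij}]\| = \sup \{ \|[T_{ij}(v_{pq})]\| :
[v_{pq}] \in \mathrm{Ball}\, M_m(V),\ m \ge 1 \}.
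\]
The symbol $\cong$ denotes a completely isometric module isomorphism
or, between functors, a natural family of these. We write $C_n(V)$ and
$R_n(V)$ for the columns and rows of length $n$ over $V$. For $v \in V$,
the morphism $r_v : \A \to V$ is $a \mapsto av$. A \emph{Hilbert
$\A$-module} is a Hilbert space with a nondegenerate completely
contractive representation of $\A$.

We take four standard facts for granted. All are in Chapters 1--3 of
\cite{BLM}.

\begin{itemize}
\item[(F1)] Let $Y \in \OM{\B}$ carry a right $\A$-action which commutes
with the $\B$-action and is possibly degenerate, and let
$V \in \OM{\A}$. The quotient $Y \otimes_{h\A} V$ of the Haagerup tensor
product $Y \otimes_h V$ by the closed span of the tensors
$ya \otimes v - y \otimes av$ belongs to $\OM{\B}$. Completely
contractive balanced bilinear maps on $Y \times V$ induce complete
contractions on it. The $n \times n$ matrices
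$y \odot v = [\sum_k y_{ik} \otimes v_{kj}]$, with $y$ and $v$
rectangular matrices of norm at most $1$, form a dense subset of the
unit ball of $M_n(Y \otimes_{h\A} V)$. On operator bimodules this tensor
product is functorial and associative, and
$\A \otimes_{h\A} V \cong V$ naturally in $V$.

\item[(F2)] Give every Hilbert space its column structure,
\begin{equation} \label{col}
\|[\zeta_{ij}]\|^2 =
\Big\| \Big[ \sum_k \langle \zeta_{kj}, \zeta_{ki} \rangle \Big] \Big\| .
\end{equation}
Then $C_n(H) = H^n$ and $CB(L,H) = B(L,H)$ completely isometrically. The
Hilbert $\A$-modules are exactly the operator modules which are column
Hilbert spaces. They form a full subcategory $\HM{\A}$ of $\OM{\A}$.

\item[(F3)] (Christensen, Effros and Sinclair \cite{CES}.) Up to
$\cong$, the operator $\A$-modules are the nondegenerate closed
submodules of the spaces $B(L,H)$, where $L$ is a Hilbert space and $H$
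is a Hilbert $\A$-module.

\item[(F4)] The algebra $\A$ generates a C$^*$-algebra $\C$, its
\emph{maximal C$^*$-algebra}, to which each completely contractive
representation of $\A$ extends as a $*$-representation. Thus $\HM{\A}$
and $\HM{\C}$ have the same objects. Any c.a.i.\ of $\A$ is a c.a.i.\
of $\C$.
\end{itemize}

We write $\D$ for the maximal C$^*$-algebra of $\B$. As in \cite{Bl},
we view $\OM{\C}$ as a subcategory of $\OM{\A}$, in general not full, by
restricting the action. (The word is justified because an action of
$\A$ has at most one extension to $\C$ \cite[\S 3]{Bdil}. Our arguments
do not use this.)

\begin{definition}[\cite{Bl}]
A functor between categories of operator modules is \emph{completely
contractive} if it is linear and completely contractive on each
morphism space. Completely contractive functors
$F : \OM{\A} \to \OM{\B}$ and $G : \OM{\B} \to \OM{\A}$ with
$GF \cong Id$ and $FG \cong Id$ are called \emph{operator equivalence
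functors}. When they exist, $\A$ and $\B$ are \emph{left operator Morita
equivalent}. Right operator Morita equivalence is the same notion for
right modules.
\end{definition}

\begin{definition}[\cite{BMP,Bl}]
An operator $\A$-$\B$-bimodule $X$ is a \emph{strong Morita equivalence
bimodule} if, for some operator $\B$-$\A$-bimodule $Y$, one has
$X \otimes_{h\B} Y \cong \A$ and $Y \otimes_{h\A} X \cong \B$ as
bimodules. When there is such an $X$, the algebras are \emph{strongly
Morita equivalent}.
\end{definition}

A right action of $\B$ on $X$ gives a left action $(bT)(x) = T(xb)$ on
$\CB{\A}(X,V)$. We write $\CB{\A}^{ess}(X,V)$ for the closed span of the
maps $bT$. The \emph{dual module} of an equivalence bimodule $X$ is the
$\B$-$\A$-bimodule $\tilde{X} = \CB{\A}^{ess}(X,\A)$. The space
${}_{\A}\K(X,V)$ is the closed span in $\CB{\A}(X,V)$ of the maps
$x \mapsto g(x)v$, for $g \in \tilde{X}$ and $v \in V$. A \emph{unitary
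equivalence} is a completely isometric surjective module map. For these
notions see \cite{BMP,Bhmo,Brig} and the remark after Lemma \ref{fac}.

The following is Theorem 1.3 of \cite{Bl}.

\begin{theorem}[Blecher] \label{main}
For operator algebras $\A$ and $\B$ with c.a.i.'s, strong Morita
equivalence, left operator Morita equivalence and right operator Morita
equivalence coincide. Let $F$ and $G$ be left operator equivalence
functors, and put $Y = F(\A)$ and $X = G(\B)$. Then:
\begin{enumerate}
\item[(i)] $X$ and $Y$ are strong Morita equivalence bimodules, and $Y$
is unitarily equivalent to $\tilde{X}$.
\item[(ii)] $F \cong Y \otimes_{h\A} - \cong {}_{\A}\K(X,-)$ and
$G \cong X \otimes_{h\B} - \cong {}_{\B}\K(Y,-)$.
\item[(iii)] $F$ and $G$ restrict to equivalences between $\HM{\A}$ and
$\HM{\B}$, between $\HM{\C}$ and $\HM{\D}$, and between $\OM{\C}$ and
$\OM{\D}$.
\end{enumerate}
\end{theorem}

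Several ingredients are borrowed, although we prove them all. The
statements in \S 2 are essentially in \cite{BlFTM,Bl}. The proof of
Theorem \ref{tensor} is modelled on the ring theoretic proof of Morita's
theorem through the adjointness of Hom and tensor (see
\cite[\S\S 21--22]{AF}). A related transfer of maps through the functor
occurs in \cite[\S 2]{BlFTM}, in the proof that Hilbert modules are
preserved. The factorization through columns in \S 4, and its use to
produce an inner product, come from \cite{BMP,Bhmo,Bna}. That a strong
Morita equivalence passes to the maximal C$^*$-algebras is due to
Blecher, Muhly and Na \cite{BMN}. What we add is the observation that
the adjointness argument inverts $\tau_V$ for the Haagerup norms,
together with the use of formula \eqref{star} in place of \cite{BMN} and
the dilation theory.

Theorems of Eilenberg--Watts type are known for strongly continuous
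functors on C$^*$-modules \cite{Bna} and on rigged modules \cite{Brig}.
In those categories every object factors approximately through columns
over the algebra, which a general operator module need not do. Adjoints
of functors which are given in advance as Haagerup tensor products are
studied by Crisp \cite{Cr}.

\section{First properties of equivalence functors}

Let $F$ and $G$ be operator equivalence functors, put $Y = F(\A)$ and
$X = G(\B)$, and let $\omega_V : GF(V) \to V$ be the given natural
isomorphism. The hypotheses are symmetric, so whatever we prove for $F$
also holds for $G$. We often use the identity $T r_v = r_{Tv}$, which is
valid for every morphism $T$.

\begin{lemma} \label{ff}
{\rm (a)} The map $v \mapsto r_v$ embeds $V$ completely isometrically in
$\CB{\A}(\A,V)$.

{\rm (b)} $F$ maps $\CB{\A}(V,V')$ completely isometrically onto
$\CB{\B}(F(V),F(V'))$.
\end{lemma}

\begin{proof}
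(a) For $a \in M_m(\A)$ and $v \in M_n(V)$, the matrix
$[a_{pq} v_{ij}] = (I_n \otimes a)(v \otimes I_m)$ has norm at most
$\|a\| \|v\|$. Hence $\|[r_{v_{ij}}]\| \le \|v\|$. Evaluating along a
c.a.i.\ gives equality.

(b) Since $T = \omega_{V'} GF(T) \omega_V^{-1}$ and both functors are
completely contractive, $F$ is completely isometric on morphisms. So is
$G$, by symmetry. Given a morphism $S : F(V) \to F(V')$, put
$T = \omega_{V'} G(S) \omega_V^{-1}$. Then $GF(T) = G(S)$, and so
$F(T) = S$.
\end{proof}

Let $V \in \OM{\A}$ and $W \in \OM{\B}$. For $y \in Y$, $x \in X$,
$v \in V$, $w \in W$ and $u \in F(V)$, define
\begin{gather*}
y \cdot v = F(r_v)(y) \in F(V), \qquad x \cdot w = G(r_w)(x) \in G(W), \\
(x,u) = \omega_V(x \cdot u) \in V .
\end{gather*}
When $V = \A$ or $W = \B$ we drop the dot, and write $ya$ and $xb$. For
a morphism $T$ defined on $V$ we have
\begin{equation} \label{dot}
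F(T)(y \cdot v) = y \cdot Tv, \qquad (ya) \cdot v = y \cdot av, \qquad
(by) \cdot v = b(y \cdot v) .
\end{equation}
The first identity follows from $T r_v = r_{Tv}$, and the second is the
first applied to the morphism $r_v$. The third says that $F(r_v)$ is a
module map. In particular $Y$ is a $\B$-$\A$-bimodule, and similarly $X$
is an $\A$-$\B$-bimodule. The identities \eqref{dot} for $G$, together
with the naturality of $\omega$, give
\begin{equation} \label{pair}
(x,F(T)u) = T(x,u), \qquad (xb,u) = (x,bu), \qquad (ax,u) = a(x,u) .
\end{equation}
Note that $(x,y) \in \A$ for $y \in Y$. Taking $T = r_v$ in
\eqref{pair}, we get
\begin{equation} \label{rank}
(x, y \cdot v) = (x,y) v .
\end{equation}

\begin{lemma} \label{theta}
The formula $\theta_V(u)(x) = (x,u)$ defines a completely isometric
$\B$-module map $\theta_V$ of $F(V)$ onto $\CB{\A}^{ess}(X,V)$, which is
natural in $V$.
\end{lemma}

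\begin{proof}
We have $\theta_V(u) = \omega_V G(r_u)$, so $\theta_V$ is a complete
isometry by Lemma \ref{ff}. It is natural and a $\B$-module map by
\eqref{pair}. As $F(V)$ is nondegenerate, the range lies in
$\CB{\A}^{ess}(X,V)$. Conversely, each $T \in \CB{\A}(X,V)$ equals
$\omega_V G(S)$ for some morphism $S : \B \to F(V)$, and then
$bT = \omega_V G(S r_b) = \theta_V(S(b))$.
\end{proof}

\begin{lemma} \label{cc}
The bilinear map $Y \times V \to F(V)$ which takes $y$ and $v$ to
$y \cdot v$ is completely contractive.
\end{lemma}

\begin{proof}
Let $y \in M_n(Y)$ and $v \in M_n(V)$, and put
$u_{ij} = \sum_k y_{ik} \cdot v_{kj}$. For
$[x_{pq}] \in \mathrm{Ball}\, M_m(X)$, equation \eqref{rank} gives
\[
[(x_{pq},u_{ij})] = [(x_{pq},y_{ik})] \, (v \otimes I_m) .
\]
The first factor is a matrix over $\A$ of norm at most $\|y\|$, by Lemma
\ref{theta}. So the product has norm at most $\|y\| \|v\|$. By Lemma
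\ref{theta} again, $\|[u_{ij}]\| \le \|y\| \|v\|$.
\end{proof}

\section{Equivalences as tensor products}

We begin with the easy implication of Theorem \ref{main}, which is from
\cite{BMP}. Suppose for this paragraph that $X$ and $Y$ are any
bimodules implementing a strong Morita equivalence. By (F1),
\[
X \otimes_{h\B} (Y \otimes_{h\A} V) \cong
(X \otimes_{h\B} Y) \otimes_{h\A} V \cong \A \otimes_{h\A} V \cong V
\]
naturally in $V$, and likewise in the other order. If $[T_{ij}]$ is an
$n \times n$ matrix of morphisms defined on $V$, and $y, v$ are matrices
over $Y$ and $V$, then
\[
[(Id \otimes T_{ij})(y \odot v)] = (I_n \otimes y) \odot [T_{ij}(v)] .
\]
This has norm at most $\|y\| \, \|[T_{ij}]\| \, \|v\|$, so the functor
$Y \otimes_{h\A} -$ is completely contractive. The same holds for
$X \otimes_{h\B} -$, and so these are operator equivalence functors.

We return to the setting of \S 2. By Lemma \ref{cc}, \eqref{dot} and
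(F1), there is a completely contractive $\B$-module map
\[
\tau_V : Y \otimes_{h\A} V \to F(V), \qquad
y \otimes v \mapsto y \cdot v ,
\]
and it is natural in $V$. The next result is the main step.

\begin{theorem} \label{tensor}
For every $V \in \OM{\A}$, the map $\tau_V$ is a completely isometric
isomorphism.
\end{theorem}

\begin{proof}
Put $W = Y \otimes_{h\A} V \in \OM{\B}$ and $U = G(W)$. Since
$FG \cong Id$, there is a completely isometric module isomorphism
$\kappa : W \to F(U)$. For $v \in V$, the map
$y \mapsto \kappa(y \otimes v)$ is a morphism from $F(\A)$ to $F(U)$. It
depends completely contractively on $v$, because
$[y_{pq} \otimes v_{ij}] = (I_n \otimes y) \odot (v \otimes I_m)$ for
$y \in M_m(Y)$ and $v \in M_n(V)$. By Lemma \ref{ff}(b) there is thus a
complete contraction $v \mapsto T_v$ from $V$ to $\CB{\A}(\A,U)$ such
that
\[
F(T_v)(y) = \kappa(y \otimes v) .
\]
The relation $y \otimes av = ya \otimes v$ says that
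$F(T_{av}) = F(T_v) F(r_a)$. Hence
\[
T_{av} = T_v r_a = r_{T_v(a)} .
\]
The products $av$ are dense in $V$, and $\{ r_z : z \in U \}$ is closed
by Lemma \ref{ff}(a). Therefore $T_v = r_{S(v)}$ for all $v$, where
$S : V \to U$ is a complete contraction, again by Lemma \ref{ff}(a).
Moreover $S(av) = T_v(a) = aS(v)$, so $S$ is a morphism.

Put $\sigma = \kappa^{-1} F(S) : F(V) \to W$. This is a completely
contractive morphism, and
\[
\sigma(y \cdot v) = \kappa^{-1}(y \cdot S(v))
= \kappa^{-1} F(T_v)(y) = y \otimes v .
\]
So $\sigma \tau_V = Id$, and $\tau_V \sigma$ fixes every $y \cdot v$.
Write $\tau_V \sigma = F(R)$ for a morphism $R : V \to V$. Then
$y \cdot Rv = y \cdot v$ for all $y$ and $v$, that is,
$F(r_{Rv}) = F(r_v)$. By Lemma \ref{ff} we get $R = Id$. Thus $\tau_V$
and $\sigma$ are mutually inverse complete contractions.
\end{proof}

\begin{corollary} \label{most}
The first sentence of Theorem {\rm \ref{main}} holds, and so do
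assertions {\rm (i)} and {\rm (ii)}.
\end{corollary}

\begin{proof}
The right action of $\A$ on $Y$ is completely contractive by Lemma
\ref{cc}, and it is nondegenerate because $\tau_{\A}$ is onto. So $Y$ is
an operator bimodule, and so is $X$. Theorem \ref{tensor} for $G$ gives
\[
X \otimes_{h\B} Y \cong G(Y) = GF(\A) \cong \A .
\]
The composite is $x \otimes y \mapsto (x,y)$, which is a bimodule map by
\eqref{pair} and \eqref{rank}. By symmetry,
$Y \otimes_{h\A} X \cong \B$ as bimodules. Hence $X$ and $Y$ are strong
Morita equivalence bimodules. By Lemma \ref{theta} and \eqref{rank},
$\theta_{\A}$ is a completely isometric bimodule map of $Y$ onto
$\tilde{X}$. This proves (i).

The elements $y \cdot v$ span a dense subspace of $F(V)$, by Theorem
\ref{tensor}. By \eqref{rank}, their images under $\theta_V$ are exactly
the maps $x \mapsto g(x)v$ with $g \in \theta_{\A}(Y) = \tilde{X}$. So
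the range of $\theta_V$ is ${}_{\A}\K(X,V)$. Thus $\tau$ and $\theta$
give (ii) for $F$, and (ii) for $G$ follows by symmetry.

We have now shown that strong and left operator Morita equivalence
coincide. For right modules, replace each operator space by its
opposite, in which the norm of a matrix is the original norm of its
transpose. This turns right operator $\A$-modules into left operator
$\A^{op}$-modules, preserves complete contractivity of maps and
functors, and reverses the factors of a module Haagerup tensor product.
So $\A$ and $\B$ are right operator Morita equivalent exactly when
$\A^{op}$ and $\B^{op}$ are strongly Morita equivalent, that is, exactly
when $\A$ and $\B$ are.
\end{proof}

\section{C$^*$-restrictability, and the end of the proof}

Only (iii) remains. We deduce it from an approximate factorization of
$F(V)$ through columns over $V$.

\begin{lemma} \label{fac}
There is a c.a.i.\ $(f_\beta)$ for $\B$ with the following property. For
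each $\beta$ there are $n = n(\beta)$, a row
$[y_k] \in \mathrm{Ball}\, R_n(Y)$ and a column
$[x_k] \in \mathrm{Ball}\, C_n(X)$ such that
\[
x f_\beta = \sum_k (x,y_k) x_k , \qquad
f_\beta u = \sum_k y_k \cdot (x_k,u)
\]
for all $x \in X$, $V \in \OM{\A}$ and $u \in F(V)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{ff}(b) for $G$ to $\omega_X : G(F(X)) \to G(\B)$ and to
its inverse. This gives a completely isometric isomorphism
$\epsilon : F(X) \to \B$ with $G(\epsilon) = \omega_X$. By Theorem
\ref{tensor}, $\epsilon \tau_X$ is an isometry of $Y \otimes_{h\A} X$
onto $\B$. So by (F1) the elements $f = \sum_k \epsilon(y_k \cdot x_k)$,
formed from a contractive row and a contractive column, are dense in the
unit ball of $\B$. We may therefore choose a c.a.i.\ consisting of such
elements.

For $t \in F(X)$ we have
$x \, \epsilon(t) = G(\epsilon)(x \cdot t) = (x,t)$. With \eqref{rank},
this gives $xf = \sum_k (x,y_k) x_k$. Hence
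\[
(x,fu) = (xf,u) = \sum_k (x,y_k)(x_k,u)
= \Big( x, \sum_k y_k \cdot (x_k,u) \Big)
\]
for all $x$. The second formula follows, since $\theta_V$ is injective.
\end{proof}

\begin{remark}
The first formula factors the map $e_\beta : x \mapsto x f_\beta$
through $R_n(\A)$ by completely contractive module maps. This exhibits
$X$ as a rigged module in the sense of \cite{Bhmo}, where the dual
module consists of those $g \in \CB{\A}(X,\A)$ with $g e_\beta \to g$ in
norm. Since $g e_\beta = f_\beta g$, that module is the $\tilde{X}$ of
\S 1.
\end{remark}

For $V \in \OM{\A}$, define $\phi_\beta : F(V) \to C_n(V)$ and
$\psi_\beta : C_n(V) \to F(V)$ by
\[
\phi_\beta(u) = [(x_k,u)] , \qquad
\psi_\beta([v_k]) = \sum_k y_k \cdot v_k .
\]
These maps are completely contractive by Lemmas \ref{theta} and
\ref{cc}, and natural in $V$ by \eqref{dot} and \eqref{pair}. For
$b \in \B$, put $\rho_\beta(b) = [(x_k, b y_l)] \in M_n(\A)$. Lemma
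\ref{fac} and \eqref{rank} give
\begin{equation} \label{pp}
\psi_\beta \phi_\beta(u) = f_\beta u , \qquad
\phi_\beta(b \, \psi_\beta(v)) = \rho_\beta(b) v
\end{equation}
for $u \in F(V)$ and $v \in C_n(V)$.

\begin{lemma} \label{hil}
If $H \in \HM{\A}$, then $F(H) \in \HM{\B}$.
\end{lemma}

\begin{proof}
For a matrix $[u_{ij}]$ over $F(H)$, \eqref{pp} gives
\[
\|[f_\beta u_{ij}]\| \le \|[\phi_\beta(u_{ij})]\| \le \|[u_{ij}]\| ,
\]
so $\|[\phi_\beta(u_{ij})]\| \to \|[u_{ij}]\|$. Each $\phi_\beta$ takes
values in a column Hilbert space $H^n$. By polarization the limit
$\langle u,u' \rangle =
\lim_\beta \langle \phi_\beta(u), \phi_\beta(u') \rangle$
exists, and it is an inner product which induces the norm of $F(H)$.
Passing to the limit in \eqref{col} shows that $F(H)$ has the column
structure. Now apply (F2).
\end{proof}

The next statement says that $F$ is C$^*$-restrictable, in the
terminology of \cite{Bl}.

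\begin{theorem} \label{restr}
Let $V \in \OM{\C}$. The action of $\B$ on $F(V)$ extends to an operator
$\D$-module action, in which
\begin{equation} \label{star}
b^* u = \lim_\beta \, \psi_\beta \big( \rho_\beta(b)^* \phi_\beta(u) \big)
\qquad (b \in \B, \ u \in F(V)) .
\end{equation}
Here $\rho_\beta(b)^*$ is the adjoint in $M_n(\C)$. If $T$ is a morphism
of $\OM{\C}$, then $F(T)$ is a $\D$-module map.
\end{theorem}

\begin{proof}
Fix $b \in \B$, and put
$J_\beta^V(u) = \psi_\beta(\rho_\beta(b)^* \phi_\beta(u))$. Since
$\phi_\beta$ and $\psi_\beta$ are natural,
\begin{equation} \label{nat}
F(T) J_\beta^V = J_\beta^{V'} F(T) \qquad
\text{for } T \in \CB{\C}(V,V') .
\end{equation}

Suppose first that $V = H$ is a Hilbert module. By Lemma \ref{hil} and
(F4), $K = F(H)$ is a Hilbert space carrying a $*$-representation of
$\D$. We denote elements of $\D$ and the corresponding operators on $K$
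by the same letters. Now $\phi_\beta$ and $\psi_\beta$ are contractions
between Hilbert spaces. Put $p_\beta = \phi_\beta^* \phi_\beta$ and
$q_\beta = \psi_\beta \psi_\beta^*$. By \eqref{pp},
\[
J_\beta^H = \psi_\beta (\phi_\beta b \psi_\beta)^* \phi_\beta
= q_\beta b^* p_\beta , \qquad
f_\beta^* f_\beta \le p_\beta \le 1 , \qquad
f_\beta f_\beta^* \le q_\beta \le 1 .
\]
A familiar estimate for contractive approximate identities (compare
\cite[\S 2.1]{BLM}) now applies:
\begin{align*}
\|(1-p_\beta) b\|^2 &\le \|b^*(1-p_\beta) b\|
\le \|b^* b - (f_\beta b)^* (f_\beta b)\| \to 0 , \\
\|b (1-q_\beta)\|^2 &\le \|b (1-q_\beta) b^*\|
\le \|b b^* - (b f_\beta)(b f_\beta)^*\| \to 0 .
\end{align*}
So $p_\beta b q_\beta \to b$, and hence $J_\beta^H \to b^*$ in the norm
of $B(K)$.

For general $V$, use (F3) to regard $V$ as a $\C$-submodule of $B(L,H)$,
where $H$ is a Hilbert $\C$-module, and put $K = F(H)$. Each $\xi \in L$
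gives a morphism $E_\xi : V \to H$ of $\OM{\C}$, namely
$v \mapsto v\xi$. For $u \in F(V)$, define a linear map
$\Phi(u) : L \to K$ by $\Phi(u)\xi = F(E_\xi)(u)$. By \eqref{pair} we
have $(x,\Phi(u)\xi) = (x,u)\xi$. Let $[\xi_{kl}]$ and $[x_{pq}]$ range
over the contractive matrices over $L$ and $X$. As in
\cite[Lemma 4.2]{Bl}, we compute from Lemma \ref{theta} and (F2) that
\begin{align*}
\sup_{\xi} \|[\Phi(u_{ij}) \xi_{kl}]\|
&= \sup_{\xi,\, x} \|[(x_{pq},u_{ij}) \xi_{kl}]\| \\
&= \sup_{x} \|[(x_{pq},u_{ij})]\| = \|[u_{ij}]\| .
\end{align*}
Thus $\Phi$ is a complete isometry of $F(V)$ into $B(L,K)$. It is a
$\B$-module map, because each $F(E_\xi)$ is. By \eqref{nat} with
$T = E_\xi$, and the Hilbert module case,
\[
\Phi(J_\beta^V u) = J_\beta^H \Phi(u) \to b^* \Phi(u)
\]
in norm. The closed subspace $\Phi(F(V))$ is therefore invariant under
$\B^*$ as well as $\B$, and hence under $\D$. This makes $F(V)$ an
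operator $\D$-module in which \eqref{star} holds. In particular the
action does not depend on the choice of $L$ and $H$.

Finally, if $T$ is a morphism of $\OM{\C}$, then $F(T)$ commutes with
each $b^*$, by \eqref{star} and \eqref{nat}. It also commutes with each
$b$, so it is a $\D$-module map.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}(iii)}]
By Lemma \ref{hil}, Theorem \ref{restr} and their counterparts for $G$,
the functors restrict to each of the three pairs of subcategories. This
settles the first pair, since those subcategories are full. For the
other two we must check that $\omega_V$ is a $\C$-module map when
$V \in \OM{\C}$; the isomorphism $FG \cong Id$ is treated in the same
way. If $H$ is a Hilbert module, then $\omega_H$ is a unitary which
intertwines the actions of $\A$, and hence those of $\C$. In general,
take $V \subset B(L,H)$ as above. Each map
$E_\xi \omega_V = \omega_H GF(E_\xi)$ is a $\C$-module map. The $E_\xi$
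are $\C$-module maps which separate the points of $V$, so $\omega_V$ is
a $\C$-module map too.
\end{proof}

Together with Corollary \ref{most}, this proves Theorem \ref{main}.

\begin{remark}
It is pointed out in \cite{Bl} that the functors need only be defined on
suitable subcategories. Our proof adapts to any full subcategories which
contain the algebra and all its Hilbert modules. The only object to
which we applied a functor, and which might now be missing, is the
module $W$ in Theorem \ref{tensor}. In that case take
$W \subset B(L,K)$ by (F3), put $U = G(K)$, and identify $K$ with
$F(U)$. Construct $S$ as before, with the map $w \mapsto w\xi$ in place
of $\kappa$. This gives a complete contraction $\xi \mapsto S_\xi$ from
$L$ to $\CB{\A}(V,U)$ with $F(S_\xi) \tau_V(w) = w\xi$. Hence
\[
\|[w_{ij} \xi_{kl}]\| \le \|[\tau_V(w_{ij})]\| \, \|[\xi_{kl}]\| ,
\]
and $\tau_V$ is a complete isometry by (F2). If it were not onto, then
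(F3) applied to its cokernel would give a nonzero morphism from $F(V)$
to a Hilbert module which annihilates every $y \cdot v$. Up to an
isomorphism of its target, this morphism has the form $F(R)$. Then
$F(r_{Rv}) = 0$ for all $v$, so $R = 0$, a contradiction.
\end{remark}

\end{document}
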